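# Third-Order QCD Correction to Neutralino Annihilation at the Top Threshold and the Dark Matter Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the s-wave cross section for $\chi^0_1\chi^0_1\to t\bar tX$ near threshold at next-to-next-to-next-to-leading order (N³LO) in non-singlet QCD, with bound-state effects resummed. It is governed by the pseudoscalar correlator, which we express at this order as the known vector correlator plus an explicit function. We also show that the thermal plasma first affects the annihilation rate at N³LO, and we derive that correction. Close to threshold, the second-order terms lower the relic density by up to about 10%, and the new spin-dependent third-order terms change the rate by $-1.5\%$ to $-2\%$.

## 1 Introduction

The dark matter density, $\Omega_ch^2=0.1200\pm0.0012$ [1], is now known to one percent. A test of thermal dark matter at this level needs an equally accurate annihilation cross section. This is hard when the lightest neutralino has a mass close to that of the top quark. The top quarks are then produced with a small velocity $v$, and terms of order $(\alpha_s/v)^k$ must be summed.

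Moroi, Sumino and Yotsuyanagi [2] performed this summation at next-to-leading order (NLO) and found a sizable change in the relic density. Later work supplied the full one-loop supersymmetric QCD corrections [3]. Other studies treated final-state Sommerfeld and bound-state effects, including decay widths, with leading-order potentials [4]. To our knowledge, no calculation of this annihilation process goes beyond NLO.

For $e^+e^-\to t\bar t$, where the pair has spin one, the threshold cross section is known at N³LO [5]. Neutralinos in an s wave produce a pair with spin zero. For that channel the Green function is known at second order (NNLO) [6], and logarithmic terms are known beyond it [7]. The three-loop hard coefficient is also available [8]. The third-order Green function has been missing. A recent study of toponium production finds the corresponding bound-state matrix elements to be its largest uncertainty [9].

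The main purpose of this paper is to supply the missing order. The result, Eq. (3.4), gives the spin-zero correlator through N³LO in terms of the spin-one correlator. Since freeze-out occurs in a plasma, we also derive the leading thermal correction, which is of the same order.

Section 2 fixes the framework. Section 3 derives the cross section, and Section 4 treats the thermal rate and the relic density. Section 5 contains our conclusions.

## 2 Framework

As in Ref. [2], we take the sfermions and the extra Higgs bosons to be heavy, and write

$$\mathcal L=\tfrac12A_\chi\,\bar\chi^0_1\gamma^\mu\gamma_5\chi^0_1Z_\mu+\bar t\gamma^\mu(V_t+A_t\gamma_5)t\,Z_\mu .\tag{2.1}$$

The s-wave process is mediated by the longitudinal part of the $Z$ propagator. The axial Ward identity reduces it to the correlator of $m\,\bar t\,i\gamma_5t$, where $m$ is the top pole mass. Including the color sum,

$$2v_\chi\sigma=\sigma_0\,\frac{4m_\chi^2}{s}\,\rho_P(s),\qquad \sigma_0=\frac{3m^2|A_\chi A_t|^2}{2\pi m_Z^4}.\tag{2.2}$$

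Here $v_\chi$ is the neutralino velocity in the center-of-mass frame. The function $\rho_P={\rm Im}\,g_P$ is the pseudoscalar spectral function, normalized to $v=\sqrt{1-4m^2/s}$ at tree level. Transverse $Z$ exchange and Higgs exchange are p-wave processes and are omitted. The same $\rho_P$ describes s-wave annihilation of any dark matter particle through an axial or pseudoscalar top current.

We normalize the vector correlator $g_V$ so that $\rho_V={\rm Im}\,g_V=R_t/2$, where $R_t$ is the photon-mediated $R$ ratio for top production. Both correlators are non-singlet, meaning that the two currents are attached to the same top line. We count $\alpha_s\sim v$, so N$^k$LO includes all terms $(\alpha_s/v)^j$ multiplied by up to $k$ powers of $\alpha_s$ or $v$.

Our notation is

$$a=C_F\alpha_s(\mu),\quad \hat\alpha=\frac{\alpha_s(\mu)}{4\pi},\quad y=\sqrt{\frac{4m^2}{s}-1},\quad \lambda=\frac a{2y},\quad L=\ln\frac{\mu}{2my},\quad l=\ln\frac{\mu^2}{m^2}.$$

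Above threshold $y=-iv$. We also use $E=\sqrt s-2m$, $\beta_0=\frac{11}3C_A-\frac43T_Fn_l$, $a_1=\frac53\beta_0-\frac83C_A$ and $\zeta_2=\pi^2/6$. The symbol $\doteq$ denotes equality up to a real polynomial in the energy, which has no absorptive part. The derivation is for a stable top quark. Its width is included at leading order by $E\to E+i\Gamma_t$ [10].

We use three published results.

1. **Factorization [5].** Through N³LO, an S-wave correlator is a squared hard coefficient, times a factor linear in $v^2$, times a non-relativistic Green function at zero distance. The Green function contains potential insertions and the ultrasoft electric-dipole interaction. In an S wave, the only spin-dependent interaction at this order is the $1/m^2$ spin–spin potential, at tree level and one loop.
2. **The vector correlator [5].** It is known through N³LO.
3. **The hard coefficients [8].** The $\overline{\rm MS}$ coefficients $c_p$, $c_v$ and their renormalization constants $\tilde Z_p$, $\tilde Z_v$ are known to three loops. The bare coefficients are $c/\tilde Z$. For $n_l=5$ and $x=\alpha_s(m)/\pi$,

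$$c_p=1-2x-51.860x^2-1639.1x^3,\qquad c_v=1-\tfrac83x-42.514x^2-1507.6x^3\qquad(\mu=m).\tag{2.3}$$

## 3 QCD Correction to $\sigma_{\chi^0_1\chi^0_1\to t\bar tX}$

### 3.1 The N³LO formula

We write zero-distance Green functions as $g=(4\pi/m^2)G(0,0)$. At leading order,

$$g_0=-y-a\Lambda,\qquad \Lambda=\gamma_E+\psi(1-\lambda)-L.\tag{3.1}$$

Adding one insertion of the one-loop Coulomb potential gives the NLO function

$$g_C=g_0+a\hat\alpha\Big\{a_1L+\beta_0L^2+\int_0^\infty\frac{d\xi}{\xi}\,(u^2-e^{-\xi})\big[a_1+2\beta_0(L+\gamma_E+\ln\xi)\big]\Big\}.\tag{3.2}$$

Here $u=\Gamma(1-\lambda)W_{\lambda,1/2}(\xi)$, with $W$ the Whittaker function. Equations (3.1) and (3.2) also fix our choice of the additive real constants. We further define

$$\mathcal J=-2y^2\Lambda-ay\Lambda^2-\frac{a^2}{3}\Lambda^3+\frac{a^2}6\psi''(1-\lambda)+\frac12g_0^2-\frac32ag_0 .\tag{3.3}$$

Our main result is that, through N³LO,

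$$\boxed{\;g_P\doteq\frac{c_p^2}{c_v^2}\Big[1+\Big(\frac13-\frac{8a}{3\pi}\Big)v^2\Big]g_V+c_p^2\,\Delta\;}\tag{3.4}$$

where

$$\Delta=\frac{2a}{3}\Big\{(1+\hat\alpha h_2)\,g_C^2+a\Big(\frac56+\hat\alpha h_1\Big)g_C+\hat\alpha\,(2\beta_0-7C_A)\,\mathcal J\Big\},\tag{3.5}$$

$$h_2=\frac{10}3C_A-2C_F-\frac{\beta_0}3+\frac72C_Al,\tag{3.6}$$

$$h_1=\Big(\frac{10}3\zeta_2-\frac29\Big)\beta_0+\Big(\frac{20}3-\frac{35}{24}\zeta_2\Big)C_A+\frac{43}3C_F+\Big(\frac{53}{12}C_A-C_F\Big)l+\frac78C_Al^2 .\tag{3.7}$$

The structure of Eq. (3.4) follows from factorization. The spin–spin potential starts at NNLO. It therefore enters only once, and only together with the NLO Coulomb interaction. Every other contribution, including the ultrasoft one, is common to the two spins and is contained in $g_V$. The function $\Delta$ is the renormalized insertion of the difference between the spin-one and spin-zero potentials.

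The coefficient of $v^2$ follows from the exact one-loop results [2]:

$$\rho_P=v\Big[1+\frac a\pi\Big(\frac{A(v)}v+5+\frac23v^2+\dots\Big)\Big],\qquad \rho_V=v\Big(1-\frac{v^2}3\Big)\Big[1+\frac a\pi\Big(\frac{A(v)}v+4+\frac{10}3v^2+\dots\Big)\Big].$$

The same function $A(v)$ occurs in both. Since ${\rm Im}\,\Delta=O(\alpha_s^2)$ and $c_p^2/c_v^2=1+a/\pi+\dots$, their ratio gives $\frac13-\frac{8a}{3\pi}$. It remains to calculate $\Delta$.

### 3.2 The spin–spin potential

The insertion is ultraviolet divergent, so we need the potential in $n=3-2\epsilon$ spatial dimensions. The one-loop potentials in this setting are discussed in Ref. [5]. We derive the projection needed here.

Let $\Sigma^{ij}=[\sigma^i,\sigma^j]/2i$ and $\mathcal S=\frac12\Sigma^{ij}\otimes\Sigma^{ij}$. The Clifford algebra gives $\mathcal S=-n(n-1)/2$ for spin zero and $\mathcal S=(n-1)(4-n)/2$ for spin one. The tree-level S-wave potential is $2\pi a\,\mathcal S/(nm^2)$. Hence

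$$V_{1}-V_{0}=\frac{4\pi a}{m^2}\,\frac{n-1}{n}\Big\{1+\hat\alpha\Big[\Big(\frac{\mu^2}{m^2}\Big)^{\epsilon}W_h+\Big(\frac{\mu^2}{q^2}\Big)^{\epsilon}W_s-\frac{\beta_0}\epsilon\Big]\Big\},\tag{3.8}$$

where $W_h$ and $W_s$ are the hard and soft one-loop contributions.

**Hard part.** Each quark line carries the bare chromomagnetic coefficient [11]

$$1+\hat\alpha\Big(\frac{\mu^2e^{\gamma_E}}{m^2}\Big)^\epsilon\Gamma(\epsilon)\,\frac{2\epsilon(1+2\epsilon)C_F+(1-2\epsilon^2)C_A}{1-2\epsilon}.$$

There are also the box and the crossed box, evaluated for quarks at rest. In both, the spin–spin term comes from the antisymmetrized product of three Dirac matrices on each line. It equals $2\mathcal S(k_0^2-2\mathbf k^2/n)$.

Set $m=1$ and let $I_{ij}$ be the on-shell integral with denominator $(-k^2)^i(-k^2-2k_0)^j$. We need

$$I_{02}=\Gamma(\epsilon),\quad I_{11}=\frac{\Gamma(\epsilon)}{1-2\epsilon},\quad I_{21}=\frac{\Gamma(\epsilon)}{2+4\epsilon},\quad I_{12}=-\frac{\Gamma(\epsilon)}2 .$$

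Partial fractions give

$$\text{box}=\frac{2\mathcal S}n\Big[\frac{n-2}4I_{11}-2I_{21}\Big]=-\frac{\mathcal S\,\Gamma(\epsilon)}{2(1+2\epsilon)},\qquad \text{crossed}=\frac{2\mathcal S}n\Big[\frac{n-2}4(I_{02}-2I_{11})-2I_{12}\Big]=\frac{\mathcal S\,\Gamma(\epsilon)}2 .$$

These enter the potential with the factor $-(\alpha_s^2/m^2)(\mu^2e^{\gamma_E}/m^2)^\epsilon$. Their color weights are $C_F^2$ and $C_F(C_F-C_A/2)$. Altogether,

$$W_h=e^{\gamma_E\epsilon}\Gamma(\epsilon)\Big\{C_F\Big[\frac{4\epsilon(1+2\epsilon)}{1-2\epsilon}-\frac{2n\epsilon}{1+2\epsilon}\Big]+C_A\Big[\frac{2-4\epsilon^2}{1-2\epsilon}+\frac n2\Big]\Big\}.\tag{3.9}$$

**Soft part.** This is the correction to the correlator $\langle F_{ij}F_{ij}\rangle$, with one field strength on each static line. In Feynman gauge, every diagram reduces to the massless bubble $B=e^{\gamma_E\epsilon}\Gamma(\epsilon)\Gamma(1-\epsilon)^2/\Gamma(2-2\epsilon)$. The coefficients of $B$ are as follows.

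| Diagram | Coefficient |
|---|---|
| Gluon self-energy | $C_A\frac{3n+1}{2n}-2T_Fn_l\frac{n-1}n$ |
| Crossed $A_0$ exchange between the lines | $-C_A$ |
| Three-gluon vertex with an $A_0$ attached to a line | $2\times\frac12C_A$ |
| Commutator term of one $F_{ij}$ joined to a three-gluon vertex | $2\times(-\frac32C_A)$ |
| Commutator terms of both $F_{ij}$ | $\frac n2C_A$ |

In the second row, the Abelian part is the iteration of potentials. The remainder has color weight $-C_A/2$ and Euclidean static propagators $-2/k_0^2$. The $F$–$F$ line supplies $1-k_0^2/(q-k)^2$, whose first term is scaleless.

In the third row, the factor $k_0$ from the vertex cancels the static propagator. In the fourth, the gluon's magnetic coupling gives $-2C_A$ and the remaining part of the vertex gives $+C_A/2$. The fifth row is the ratio of the index contractions $n(n-1)$ and $2(n-1)$. The sum is

$$W_s=B\Big[C_A\frac{n^2-3n+1}{2n}-2T_Fn_l\frac{n-1}n\Big].\tag{3.10}$$

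The poles in Eq. (3.8) cancel, as they must.

### 3.3 Insertion in the Green function

**Terms independent of $q$.** A contact potential gives the square of the bare Green function. We write this function as $\hat g+\gamma_0$, where $\hat g\to g_C$ as $\epsilon\to0$ and $\gamma_0$ is a constant.

Only one-gluon exchange contributes to $\gamma_0$. For a potential $-4\pi a\,\mu^{2w}/(q^2)^{1+w}$, that diagram is the standard two-loop vacuum integral

$$Y(w)=\frac{a\,e^{2\gamma_E\epsilon}}{4\pi}\Big(\frac\mu{my}\Big)^{2w+4\epsilon}\frac{\Gamma(w+2\epsilon)\,\Gamma(\frac12+w+\epsilon)^2\,\Gamma(\frac12-w-\epsilon)}{\Gamma(1+2w+2\epsilon)\,\Gamma(\frac32-\epsilon)} .$$

Its expansions are

$$Y(0)=\frac{ae^{4\epsilon L}}{4\epsilon}\big[1+2\epsilon+(4+3\zeta_2)\epsilon^2\big],\qquad Y(\epsilon)=\frac{ae^{6\epsilon L}}{6\epsilon}\big[1+2\epsilon+(4+13\zeta_2)\epsilon^2\big].$$

The one-loop Coulomb coefficient is $W_c=B(1-\epsilon)(3\beta_0-8\epsilon C_A)/(3-2\epsilon)$ [5]. We compare $Y(0)+\hat\alpha[W_cY(\epsilon)-\beta_0Y(0)/\epsilon]$ with Eq. (3.2) and obtain

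$$\gamma_0=a\Big(\frac1{4\epsilon}+\frac12+\hat\alpha\gamma_1\Big),\qquad \gamma_1=-\frac{\beta_0}{12\epsilon^2}+\frac{\beta_0-4C_A}{9\epsilon}+\frac{20\beta_0-44C_A}{27}+\frac43\zeta_2\beta_0 .\tag{3.11}$$

**The soft term.** Let $\phi(r)=(4\pi/m^2)G(r,0)$ at leading order, and let $g$ be its bare value at $r=0$. After a Fourier transformation, the insertion of $(\mu^2/q^2)^\epsilon$ is

$$J_\epsilon=2\epsilon\,\mathcal N\int_0^\infty\frac{dr}r\,e^{2\epsilon L_r}\phi(r)^2,\qquad L_r=\ln(\mu re^{\gamma_E}),\qquad \mathcal N=\frac{1-4\epsilon}{1-2\epsilon}\,(1+4\zeta_2\epsilon^2+\dots).$$

The $n$-dimensional Coulomb potential is $-a\omega/r$, with $\omega=e^{2\epsilon L_r}(1+\frac32\zeta_2\epsilon^2+\dots)$. Iterating the Schrödinger equation at small $r$ gives

$$\phi=\frac{\omega}{mr}-\frac{a\omega^2}{4\epsilon(1+2\epsilon)}+g\Big[1-\frac{ma\,\omega r}{2(1+2\epsilon)}\Big]+\dots$$

The omitted terms of order $r$ are polynomial in the energy. The part of $\phi^2$ of order $r^0$ is therefore $\doteq g^2-ag\,\omega^2/(2\epsilon)$.

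We split the integral at a small radius $r_0$. Below $r_0$ we integrate this expansion. Above $r_0$ the integral is finite, and we can set $\epsilon=0$ in the integrand. The dependence on $r_0$ cancels, leaving

$$J_\epsilon\doteq\mathcal N\Big[\hat g^2+a\Big(\frac1{3\epsilon}+1-\frac{\zeta_2}2\epsilon\Big)\hat g+2\epsilon\,\mathcal J\Big]+O(\epsilon^2),\qquad \mathcal J\doteq{\rm FP}\!\int_0^\infty\frac{dr}{r}\,\phi^2 .\tag{3.12}$$

The finite part FP is taken in three dimensions, by dropping powers of $1/r_0$ and of $L_{r_0}$. Section 3.4 shows that it equals Eq. (3.3).

**The sum.** With $b=\beta_0-\frac72C_A$, Eqs. (3.9) and (3.10) give

$$W_h=\frac{7C_A}{2\epsilon}+3C_A-2C_F+\epsilon\Big[32C_F+\Big(4+\frac74\zeta_2\Big)C_A\Big],$$

$$W_s\mathcal N=\frac b\epsilon+\frac{C_A-\beta_0}3+\epsilon\Big[\frac{8C_A-2\beta_0}9+\Big(\frac72\zeta_2-4\Big)b\Big].$$

The coefficient of $\hat g^2$ is finite and gives $h_2$. The coefficient of $\mathcal J$ is $2b\hat\alpha$. The coefficient of $\hat g$ is $\frac23a^2X$, where

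$$X=\Big(1-\frac\epsilon3-\frac{2\epsilon^2}9\Big)\Big\{\frac1{2\epsilon}+1+\hat\alpha\Big[2\gamma_1+\Big(\frac1{2\epsilon}+1\Big)\Big(e^{\epsilon l}W_h-\frac{\beta_0}\epsilon\Big)+W_s\mathcal N\Big(\frac1{3\epsilon}+1-\frac{\zeta_2}2\epsilon\Big)\Big]\Big\}.$$

Expanding in $\epsilon$,

$$X=\frac1{2\epsilon}+\frac56+\hat\alpha\Big[\frac{7C_A-4\beta_0}{12\epsilon^2}+\frac1\epsilon\Big(\frac29\beta_0+\frac{19}{36}C_A-C_F+\frac74C_Al\Big)+h_1\Big],\tag{3.13}$$

with $h_1$ as in Eq. (3.7).

These poles must cancel against those of the hard coefficients. Equations (7) and (8) of Ref. [8] give

$$\tilde Z_p-\tilde Z_v=\frac{a^2}{6\epsilon}+\frac{a^2\alpha_s}{\pi}\Big[-\frac{C_F}{12\epsilon}+C_A\Big(-\frac{23}{432\epsilon^2}+\frac{145}{1296\epsilon}+\frac{7l}{48\epsilon}\Big)+T_Fn_l\Big(\frac1{27\epsilon^2}-\frac2{81\epsilon}\Big)\Big].$$

Twice this expression is exactly the pole part of $\frac23a^2X$. The poles multiply the full $n$-dimensional function $\hat g$, so their cancellation leaves no finite remainder. What is left is Eq. (3.5).

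### 3.4 The finite-part integral

We measure lengths in units of $1/(\mu e^{\gamma_E})$ and absorb a factor $m$ into $y$ and $a$. Then $\mathcal J\doteq{\rm FP}\int u^2r^{-3}dr$.

As a regulator we add a centrifugal term, so that $u''=Qu$ with $Q=y^2-a/r+\delta/r^2$ and $\delta=j(j+1)$. The decaying solution is a Whittaker function, with

$$u=r^{-j}\Big(1+\frac{ar}{2j}+\dots\Big)+Mr^{j+1}\Big(1-\frac{ar}{2j+2}+\dots\Big),$$

$$M=-\frac{y+a/(2j)}{1+2j}\exp\Big[2j\Lambda+\frac{j^3}3\big(\psi''(1-\lambda)+16\zeta(3)\big)+\dots\Big].$$

It obeys the two identities

$$(u\,\partial_ju'-u'\partial_ju)'=(2j+1)\frac{u^2}{r^2},\qquad (u'^2-Qu^2)'=-Q'u^2 .$$

We integrate them from $r_0$ to infinity and keep the terms independent of $r_0$ at generic $j$. This gives

$${\rm FP}\!\int\frac{u^2}{r^2}dr=-\partial_jM,\qquad {\rm FP}\!\int\frac{u^2}{r^3}dr=-\frac{a\,\partial_jM}{2\delta}-\frac{a(1+2\delta)M}{2\delta^2}.$$

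At generic $j$ the finite part discards the term $-M^2r_0^{2j}/(2j)$. This term becomes logarithmic as $j\to0$, so $-M^2/(2j)$ must be restored before the limit is taken. The corresponding term in $r_0^{-2j}$ is a polynomial in $y^2$.

Now write $(1+2j)M+a/(2j)=g_0+jN_1+j^2N_2+\dots$, where

$$N_1=-2y\Lambda-a\Lambda^2,\qquad N_2=-2y\Lambda^2-\tfrac23a\Lambda^3-\tfrac a6\psi''(1-\lambda)+\text{const}.$$

Because $aN_1=y^2-g_0^2$, the poles in $j$ are polynomial in $y^2$. The limit is

$$\mathcal J\doteq-aN_2+\tfrac32aN_1-g_0N_1+2g_0^2-\tfrac32ag_0 ,$$

which reduces to Eq. (3.3). This completes the derivation of Eq. (3.4).

### 3.5 Checks and size of the correction

Besides the cancellation of the three-loop poles, there are two further checks.

First, $dg_C/d\ln\mu=a(1+\hat\alpha a_1)$ and $d\mathcal J/d\ln\mu\doteq g_0^2+ag_0$. It follows that

$$\frac{d\Delta}{d\ln\mu}\doteq\frac{2a^2}3\Big[2+\hat\alpha\Big(\frac43\beta_0+\frac{19}6C_A-6C_F+\frac{21}2C_Al\Big)\Big]g_C .$$

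This cancels the scale dependence of $c_p^2/c_v^2$.

Second, the double pole of $\Delta$ at $\lambda=1$ gives the ground-state hyperfine splitting. For $\mu=ma$ it is

$$\frac{ma^4}3\Big\{1+\frac{\alpha_s}\pi\Big[\frac74C_A\ln a-\frac{C_F}2+\frac{2\pi^2-26}9T_Fn_l+\frac{122-11\pi^2}{18}C_A\Big]\Big\},$$

in agreement with the known non-annihilation result [12]. The simple poles of $\Delta$ give the third-order spin dependence of the wave functions at the origin.

The ratio $\rho_P/\rho_V$ at N³LO needs only NLO functions. Equation (2.3) gives $c_p^2/c_v^2=1+\frac43x-14.69x^2-256.8x^3$ at $\mu=m$. Above threshold, with $\Lambda_r={\rm Re}\,\Lambda$ and $c=\coth(\pi a/2v)$,

$$\frac{{\rm Im}\,\mathcal J}{{\rm Im}\,g_0}=a\Big[\Lambda_r^2-\Lambda_r-\frac32+\frac{\pi^2}{12}(3c^2-6c-1)\Big]-\frac{v^2}a .$$

For the absolute normalization we use the known NNLO form [6], matched to the exact one-loop result:

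$$\rho_P^{\rm NNLO}=\big[1-4x+2.27x^2+C_Fx\,r(v)\big]\;{\rm Im}\Big[g_C+g_C^{(2)}-y^2a\,\partial_ag_0+\alpha_s^2C_F\Big(C_F+\frac{C_A}2\Big)(2y\Lambda+a\Lambda^2)_{\mu=m}\Big].$$

Here $g_C^{(2)}$ is the second-order Coulomb correction. The function $r(v)$ is the exact one-loop coefficient of $a/\pi$ in $\rho_P/v$, minus $\pi^2(1+v^2)/(2v)-3$. The constant is $2.27=2(-51.860)+4+\pi^2(3C_F^2+\frac54C_FC_A)$. For comparison, the approximation of Ref. [2] corresponds to $\rho_P^{\rm NLO}=(1-4x)\,{\rm Im}\,g_C$.

The table was evaluated by hand from the power series in $\lambda$. We take $m=172.5$ GeV, $\alpha_s(m_Z)=0.118$, $\Gamma_t=0$ and $\mu=80$ GeV. Brackets give the range for $\mu=40$ and $160$ GeV. The ratios are expanded strictly to the stated order.

| $E$ (GeV) | Tree | $\rho_P$, NLO | $\rho_P$, NNLO | $\rho_P/\rho_V$, NNLO | $\rho_P/\rho_V$, N³LO |
|---|---|---|---|---|---|
| 7.5 | 0.205 | 0.465 | 0.515 [0.502, 0.536] | 1.077 | 1.061 [1.055, 1.065] |
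| 15 | 0.286 | 0.508 | 0.543 [0.532, 0.563] | 1.081 | 1.065 [1.059, 1.068] |
| 30 | 0.392 | 0.577 | 0.588 [0.578, 0.606] | 1.096 | 1.075 [1.070, 1.078] |

The N³LO cross section follows from Eq. (2.2) by multiplying the last column by the published $R_t/2$. This conversion factor has a scale dependence of about 0.5%. We have not evaluated the third-order $R_t$ numerically; a public program for it exists [13].

## 4 Relic Density of the Lightest Neutralino

The number density obeys $\dot n+3Hn=-\langle\sigma v\rangle(n^2-n_{\rm eq}^2)$. Near a threshold, the thermal average cannot be expanded in $T/m_\chi$ as in Ref. [2]. We use the exact form [14], which also covers $m_\chi<m$:

$$\langle\sigma v\rangle_{t\bar t}=\frac{\sigma_0}{4m_\chi^2TK_2(m_\chi/T)^2}\int_{4m_\chi^2}^\infty ds\,\sqrt{s-4m_\chi^2}\;K_1(\sqrt s/T)\;{\rm Im}\,\big[g_P+\delta g_T\big].\tag{4.1}$$

Neutralinos carry no color, so the QCD plasma enters only through the correlator. We denote its contribution by $\delta g_T$.

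At freeze-out $T\simeq m/23\sim mv^2$, so thermal gluons are ultrasoft. A color-singlet pair does not couple to them at zeroth order in the multipole expansion. The leading coupling is the dipole $\mathbf r\cdot g_s\mathbf E$, which turns the pair into an octet [15]. It must act twice, giving an energy shift of order $\alpha_sr^2T^3\sim\alpha_sv^2T$ for $r\sim1/(mv)$. **The plasma therefore has no effect through NNLO.** Debye screening modifies the gluon exchanged between the two dipoles and is of still higher order.

Summing stimulated emission and absorption at second order in the dipole coupling gives

$$\delta g_T=\frac{8a}{3m^2}\int_0^\infty\frac{k^3\,dk}{e^{k/T}-1}\sum_\pm\langle0|G_s(E)\,r^i\,G_o(E\pm k)\,r^i\,G_s(E)|0\rangle .\tag{4.2}$$

Here $G_{s,o}=(H_{s,o}-E)^{-1}$, with $H_s=p^2/m-a/r$ and $H_o=p^2/m+\alpha_s/(6r)$, and $|0\rangle$ is the state at zero separation. Magnetic couplings and the motion of the pair through the plasma cost further powers of $v$. Equation (4.2) holds to all orders in $\alpha_s/v$. Together with Eq. (3.4), it completes the rate (4.1) at N³LO.

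To see its size, we evaluate Eq. (4.2) at lowest order in $\alpha_s/v$. Define $\mathcal K(\tau)=\int dE\,e^{-E\tau}\,{\rm Im}\,g$, whose free value is $\mathcal K_0=\sqrt{\pi/4m}\;\tau^{-3/2}$.

For free paths that start and end at the origin, $\langle\mathbf r(t)\cdot\mathbf r(t+w)\rangle=6t(\tau-t-w)/(m\tau)$. Its integral over $t$ is $(\tau-w)^3/(m\tau)$. The gluon supplies a factor $2\cosh kw$. Integrating over $w$ gives, for $0<\tau<1/T$,

$$\frac{\delta\mathcal K}{\mathcal K_0}=\frac{8a}{\pi m\tau}\int_0^\infty\frac{dk}k\,\frac{\cosh k\tau-1-k^2\tau^2/2}{e^{k/T}-1}=\frac{4a}{\pi m\tau}\Big[\ln\frac{\pi T\tau}{\sin\pi T\tau}-\frac{(\pi T\tau)^2}6\Big].\tag{4.3}$$

The last term reproduces the known thermal mass shift, $\pi aT^2/(3m)$ for each quark [16].

In the non-relativistic limit, Eq. (4.1) becomes

$$\delta\langle\sigma v\rangle=\frac{\sigma_0}{T^{3/2}}\int\frac{d\tau}{2\pi i}\,\frac{e^{-2(m-m_\chi)\tau}}{(1/T-\tau)^{3/2}}\;\delta\mathcal K(\tau),$$

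along a vertical line with $0<{\rm Re}\,\tau<1/T$. For $m_\chi=m$, the correction relative to the tree-level rate is

$$\frac{aT}m\int_{1/2-i\infty}^{1/2+i\infty}\frac{d\xi}{2\pi i}\,\frac{\ln(\pi\xi/\sin\pi\xi)-\pi^2\xi^2/6}{(1-\xi)^{3/2}\,\xi^{5/2}}\simeq-0.13\,\frac{aT}m .\tag{4.4}$$

For $T\ll m-m_\chi\ll m$, the branch point at $\tau=1/T$ dominates, and the relative correction is

$$\frac{4aT}{\pi m}\Big[\ln\frac{2(m-m_\chi)}T-\psi\Big(\frac32\Big)-\frac{\pi^2}6\Big].$$

Since $aT/m\simeq0.007$, these corrections are below one percent. The Coulomb corrections contained in Eq. (4.2), and higher orders in the plasma coupling, may be comparable to them.

Finally, we estimate the effect on the relic density. In the usual freeze-out approximation, $\Omega_{\chi}^{-1}\propto\int_0^{T_f}dT\,\langle\sigma v\rangle$. The mean kinetic energy of the pair in this integral is $\frac34T_f\simeq5.6$ GeV. The three rows of the table thus correspond roughly to $m_\chi-m=1$, $5$ and $12$ GeV.

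If $t\bar t$ is the dominant channel, the NNLO terms lower $\Omega_\chi$ by about 10%, 7% and 2% at these masses, relative to NLO. The spin-dependent N³LO terms raise it by 1.5–2%. To these must be added the third-order correction to $R_t$. If other channels contribute, the shifts scale with the $t\bar t$ fraction.

## 5 Conclusions and Discussion

We have extended the resummed QCD correction to s-wave neutralino annihilation into top quarks from NLO to N³LO. The new ingredients are the third-order relation (3.4) between the pseudoscalar and vector correlators, and the plasma term (4.2). Near threshold, the corrections beyond NLO exceed the observational error on the dark matter density. Equation (3.4) also supplies the non-singlet third-order spin-zero Green function needed for pseudoscalar toponium.

Several effects lie outside this calculation. Singlet diagrams, in which the two currents are attached to different top loops, include the $gg$ final state and start at $O(\alpha_s^2)$. Their contribution to the hard coefficient is known at two loops [17], and we have not computed their higher orders. Electroweak corrections, including Higgs exchange between the top quarks and non-resonant $tbW$ production, are also omitted. These effects must be added, and Eq. (4.1) evaluated with the third-order $R_t$, before a percent-level prediction can be made in a specific model.

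## References

[1] Planck Collaboration, Astron. Astrophys. **641**, A6 (2020).

[2] T. Moroi, Y. Sumino and A. Yotsuyanagi, hep-ph/0605181.

[3] B. Herrmann, M. Klasen and K. Kovařík, arXiv:0901.0481; arXiv:0907.0030.

[4] X. Cui and F. Luo, arXiv:2009.14591; X. Wang, F. Zhong and F. Luo, arXiv:2204.01091; T. Abe, R. Sato and T. Yamanaka, arXiv:2603.02647.

[5] M. Beneke, Y. Kiyo, P. Marquard, A. Penin, J. Piclum and M. Steinhauser, Phys. Rev. Lett. **115**, 192001 (2015); M. Beneke, Y. Kiyo and K. Schuller, arXiv:1312.4791; M. Beneke and Y. Kiyo, arXiv:0804.4004; arXiv:2409.05960.

[6] K. Melnikov and A. Yelkhovsky, hep-ph/9802379; M. Beneke, A. Signer and V. A. Smirnov, hep-ph/9903260; A. A. Penin and A. A. Pivovarov, hep-ph/9904278; A. Czarnecki and K. Melnikov, hep-ph/0108233.

[7] B. A. Kniehl, A. A. Penin, M. Steinhauser and V. A. Smirnov, hep-ph/0210161; A. A. Penin, A. Pineda, V. A. Smirnov and M. Steinhauser, hep-ph/0406175; Y. Kiyo, A. Pineda and A. Signer, arXiv:1006.2685.

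[8] M. Egner, M. Fael, F. Lange, K. Schönwald and M. Steinhauser, arXiv:2203.11231.

[9] S. Y. Klein, F. Maltoni, H.-S. Shao, L. Simon and G. Wang, arXiv:2611.03782.

[10] V. S. Fadin and V. A. Khoze, JETP Lett. **46**, 525 (1987).

[11] A. G. Grozin, P. Marquard, J. H. Piclum and M. Steinhauser, arXiv:0707.1388.

[12] B. A. Kniehl, A. A. Penin, A. Pineda, V. A. Smirnov and M. Steinhauser, Phys. Rev. Lett. **92**, 242001 (2004), and references therein.

[13] M. Beneke, Y. Kiyo, A. Maier and J. Piclum, arXiv:1605.03010.

[14] P. Gondolo and G. Gelmini, Nucl. Phys. B **360**, 145 (1991); K. Griest and D. Seckel, Phys. Rev. D **43**, 3191 (1991).

[15] N. Brambilla, J. Ghiglieri, A. Vairo and P. Petreczky, arXiv:0804.0993; N. Brambilla, M. A. Escobedo, J. Ghiglieri, J. Soto and A. Vairo, arXiv:1007.4156. For plasma effects on the initial state, see S. Kim and M. Laine, arXiv:1609.00474.

[16] Y. Burnier, arXiv:1410.1304, and references therein.

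[17] B. A. Kniehl, A. Onishchenko, J. H. Piclum and M. Steinhauser, hep-ph/0604072.
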